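\documentclass{amsart}
\usepackage{amssymb,amsmath,latexsym,times,hyperref}

\hypersetup{colorlinks=true, linkcolor=blue, citecolor=magenta}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Gammoids and multiples of polymatroids]{Gammoids and the natural
  matroids of multiples of an integer polymatroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that a matroid is a gammoid if and only if, for every
  positive integer $c$, it is a minor of the union of $c$ copies of
  some matroid, or, equivalently, of the natural matroid of $c$ times
  some integer polymatroid.  For a matroid on $n$ elements, a single
  value $c\geq n^3/8$ suffices, however large the matroid that is
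  being copied.  It follows that a minor-closed class that contains
  the transversal matroids and has finitely many excluded minors
  satisfies no linear rank inequalities except those that hold for all
  polymatroids.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An \emph{integer polymatroid} on a finite set $E$ is a non-decreasing,
submodular function $\rho:2^E\to\mathbb{N}$ with $\rho(\emptyset)=0$.
Its \emph{natural matroid} $M_\rho$, which goes back to Helgason
\cite{helgason}, has $\rho(i)$ points in general position on each
element $i$ of $E$.  Bonin, Chun, and Fife \cite{BCF} showed how to
read the bases, circuits, and cyclic flats of $\rho$ from $M_\rho$, and
they related sums of matroid rank functions to matroid union.

Unlike matroids, integer polymatroids can be scaled: $c\rho$ is an
integer polymatroid for each positive integer $c$.  The matroid
$M_{c\rho}$ keeps all of the large-scale structure of $\rho$.  For
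instance, if $\rho$ violates Ingleton's inequality \cite{ingletonrep},
then so does $M_{c\rho}$.  We show that none of this structure is
visible in the small minors of $M_{c\rho}$, and we determine exactly
which matroids remain as minors when $c$ is large.

A \emph{gammoid} is a minor of a transversal matroid.  Equivalently,
gammoids are the matroids that are defined by disjoint paths in
directed graphs \cite{IngletonPiff,mason}.  We write $M^{(c)}$ for the
matroid union of $c$ copies of a matroid $M$.  Our main result is that,
up to taking minors, gammoids are the matroids that are infinitely
divisible with respect to matroid union.

\begin{thm}\label{thm:main}
  For a matroid $N$ on $n$ elements, the following statements are
  equivalent:
  \begin{enumerate}
  \item $N$ is a gammoid,
  \item for every positive integer $c$, there is a matroid $M$ for
    which $N$ is a minor of $M^{(c)}$,
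  \item for some positive integer $c\geq n^3/8$, there is a matroid $M$
    for which $N$ is a minor of $M^{(c)}$.
  \end{enumerate}
  The same holds with the matroids $M^{(c)}$ replaced by the natural
  matroids $M_{c\rho}$, where $\rho$ ranges over all integer
  polymatroids.
\end{thm}

In statement (3), nothing is assumed about $M$.  It need not be
representable, and the bound on $c$ involves neither its rank nor its
size.

Gammoids have been hard to characterize.  Ingleton \cite{ingletontr}
observed that they form the smallest nonempty class that is closed
under minors, duals, direct sums, truncations, and induction by
directed graphs.  Mayhew \cite{mayhew} showed that every gammoid is a
minor of an excluded minor for the class, and Albrecht \cite{albrecht}
gave a procedure for deciding membership.  Work on matroid union, such
as that of Cunningham \cite{cunningham}, has focused on deciding when a
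given matroid is a union.  We know of no earlier result that identifies
the minors of unions of many copies of a matroid.

Theorem \ref{thm:main} places a general limit on what finitely many
excluded minors can express.

\begin{thm}\label{thm:ineq}
  Let $\mathcal{M}$ be a minor-closed class of matroids that contains
  all transversal matroids.  If $\mathcal{M}$ has finitely many
  excluded minors, then each homogeneous linear rank inequality that
  holds for all matroids in $\mathcal{M}$ holds for all polymatroids.
\end{thm}

Results of this type were known for particular inequalities, each by a
construction that is tailored to the inequality.  Mayhew, Newman, and
Whittle \cite{MNW} used Ingleton's inequality, Cameron and Mayhew
\cite{CameronMayhew} used Kinser's inequalities, and Mat\'u\v{s}
\cite{matus} used the Zhang--Yeung inequality.  Those constructions
give more than we do in one respect, since their excluded minors
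contain prescribed members of the class.  Theorem \ref{thm:ineq} covers
all inequalities at once.

In Section \ref{sec:union}, we show that the matroids $M_{c\rho}$ and
$M^{(c)}$ have the same minors, and that all gammoids are among them.
Section \ref{sec:minors} contains the heart of the paper, Theorem
\ref{thm:spaced}, which applies to a wider class of polymatroids than
multiples and completes the proof of Theorem \ref{thm:main}.  The idea
is that a few constraints of $c\rho$ that are nearly tight at one basis
are exactly tight at another, and so define a transversal matroid.  A
dimension count in a Grassmannian shows that a few constraints are
enough to determine a small minor.

In Section \ref{sec:K4}, we use multiples of $M(K_4)$ to show that
different values of $c$ give different classes of minors, and that the
bound in Theorem \ref{thm:main} must grow at least linearly with $n$.
We do not determine its exact order of growth.  We prove a quantitative
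form of Theorem \ref{thm:ineq} in Section \ref{sec:excluded}, and we
give applications to basis exchange in Section \ref{sec:exchange}.

For matroid terminology, see Oxley \cite{oxley}.  Minors are taken up
to isomorphism, $\mathbb{N}$ is the set of nonnegative integers, and
$[m]=\{1,2,\ldots,m\}$.  For $\mathbf{u}\in\mathbb{N}^E$ and
$A\subseteq E$, set $|\mathbf{u}|_A=\sum_{i\in A}u_i$.  A \emph{basis}
of an integer polymatroid $\rho$ on $E$ is a vector
$\mathbf{u}\in\mathbb{N}^E$ with $|\mathbf{u}|_E=\rho(E)$ and
$|\mathbf{u}|_A\leq\rho(A)$ for all $A\subseteq E$.

\section{Multiples of an integer polymatroid and matroid
  union}\label{sec:union}

We first collect the facts that we need from \cite[Sections 2 and
3]{BCF}.  Let $\rho$ be an integer polymatroid on $E$, and let $X_i$,
for $i\in E$, be pairwise disjoint finite sets.  Put
$X_A=\bigcup_{i\in A}X_i$ and $E'=X_E$.  By a theorem of McDiarmid
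\cite{mcd}, the formula
\begin{equation}\label{eq:rank}
  r(Y)=\min\{\rho(A)+|Y-X_A|\,:\,A\subseteq E\},
\end{equation}
for $Y\subseteq E'$, defines the rank function of a matroid on $E'$.
When $|X_i|=\rho(i)$ for all $i\in E$, this matroid is $M_\rho$, and it
has the following properties:
\begin{itemize}
\item[(N1)] a set $I$ is independent if and only if
  $|I\cap X_A|\leq\rho(A)$ for all $A\subseteq E$,
\item[(N2)] the rank of $X_A$ is $\rho(A)$, and
\item[(N3)] a set $B$ is a basis if and only if its \emph{type vector}
  $(|B\cap X_i|)_{i\in E}$ is a basis of $\rho$.
\end{itemize}
We also use the matroid union theorem in the following form: a set $I$
is independent in $M^{(c)}$ if and only if $|J|\leq c\,r_M(J)$ for all
$J\subseteq I$.

Let $\mathcal{D}_c$ be the class of all minors of the matroids
$M_{c\rho}$, as $\rho$ ranges over all integer polymatroids.  The next
lemma is in the spirit of \cite[Theorem 2.5]{BCF}, but it does not
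require $\rho$ to be a sum of matroid rank functions.

\begin{lemma}\label{lem:union}
  A matroid is in $\mathcal{D}_c$ if and only if it is a minor of
  $M^{(c)}$ for some matroid $M$.
\end{lemma}

\begin{proof}
  Given $\rho$, take sets $X_i$ with $|X_i|=c\rho(i)$, and let $M$ be
  the matroid on $E'$ that Equation (\ref{eq:rank}) defines from
  $\rho$.  We claim that $M^{(c)}=M_{c\rho}$.  If $I$ is independent in
  $M^{(c)}$, then $|I\cap X_A|\leq c\,r_M(I\cap X_A)\leq c\rho(A)$ for
  all $A$, so $I$ is independent in $M_{c\rho}$.  Now let $I$ be
  independent in $M_{c\rho}$ and let $J\subseteq I$.  If $A$ attains
  the minimum that defines $r_M(J)$, then
  $$c\,r_M(J)=c\rho(A)+c\,|J-X_A|\geq|J\cap X_A|+|J-X_A|=|J|.$$
  Thus, $I$ is independent in $M^{(c)}$, and the claim holds.

  For the converse, let $M$ be a matroid on $E$.  We may assume that
  $M$ has no loops, since we can replace each loop by a direct summand
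  $U_{1,c+1}$, and $U_{1,c+1}^{(c)}=U_{c,c+1}$ has a loop as a minor.
  Take $\rho=r_M$ and choose one element $x_i$ from each set $X_i$ of
  $M_{c\rho}$.  By (N1), the set $\{x_i\,:\,i\in I\}$ is independent if
  and only if $|I\cap A|\leq c\,r_M(A)$ for all $A\subseteq E$, that
  is, if and only if $I$ is independent in $M^{(c)}$.  Thus, $M^{(c)}$
  is a restriction of $M_{c\rho}$.
\end{proof}

\begin{lemma}\label{lem:gammoidsin}
  For each positive integer $c$, every gammoid is in $\mathcal{D}_c$.
\end{lemma}

\begin{proof}
  Since $\mathcal{D}_c$ is minor-closed, it suffices to treat a
  transversal matroid $T$ on a set $S$, with presentation
  $(A_1,\ldots,A_k)$.  Let $Y_1,\ldots,Y_k$ be pairwise disjoint sets,
  each consisting of $c-1$ new elements, and let $Y$ be their union.
  Let $M$ be the transversal matroid with presentation
  $(A_1\cup Y_1,\ldots,A_k\cup Y_k)$.  A set is independent in
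  $M^{(c)}$ if and only if each of its elements can be assigned to a
  set $A_j\cup Y_j$ that contains it, with at most $c$ elements
  assigned to each index $j$.  The elements of $Y_j$ can be assigned
  only to $j$.  Thus, for $I\subseteq S$, the set $I\cup Y$ is
  independent in $M^{(c)}$ if and only if $I$ is independent in $T$.
  Therefore $T=M^{(c)}/Y$, and Lemma \ref{lem:union} applies.
\end{proof}

Only one feature of multiples matters in the other direction.  The
\emph{defect} of a pair of subsets $A,B$ of $E$ is
$$\delta_\rho(A,B)=\rho(A)+\rho(B)-\rho(A\cup B)-\rho(A\cap B).$$
We call an integer polymatroid \emph{$c$-spaced} if each of its nonzero
defects is at least $c$.  Clearly $c\rho$ is $c$-spaced, and so is any
sum $c_1\rho_1+\cdots+c_k\rho_k$ in which all $c_j$ are integers that
are at least $c$.

\section{Small minors of a natural matroid}\label{sec:minors}

In this section, we prove the following result.

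\begin{thm}\label{thm:spaced}
  Let $\rho$ be a $c$-spaced integer polymatroid on $E$.  Let $N$ be a
  minor of $M_\rho$ that has rank $r$ and corank $r^*$, and set
  $q=\min(r,r^*)$.  If either $c\geq q\,r\,r^*$ or $c\geq q\,|E|$, then
  $N$ is a gammoid.
\end{thm}

A subset $A$ of $E$ is \emph{tight} for a basis $\mathbf{w}$ of $\rho$
if $|\mathbf{w}|_A=\rho(A)$.  A family $\mathcal{A}$ of subsets of $E$
is \emph{tight} if there is one basis of $\rho$ for which all of its
members are tight.  Let $\mathcal{L}(\mathcal{A})$ be the smallest
family that contains $\mathcal{A}\cup\{\emptyset,E\}$ and is closed
under union and intersection.  If $A$ and $B$ are tight for
$\mathbf{w}$, then
$$\rho(A)+\rho(B)=|\mathbf{w}|_{A\cup B}+|\mathbf{w}|_{A\cap B}
\leq\rho(A\cup B)+\rho(A\cap B)\leq\rho(A)+\rho(B),$$
so $A\cup B$ and $A\cap B$ are tight for $\mathbf{w}$.  Thus, if the
members of $\mathcal{A}$ are tight for $\mathbf{w}$, then so are those
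of $\mathcal{L}(\mathcal{A})$.

The first lemma, which is proved by the usual uncrossing argument, is
the only place where we use the assumption that $\rho$ is $c$-spaced.

\begin{lemma}\label{lem:uncross}
  Let $\rho$ be a $c$-spaced integer polymatroid on $E$, and let
  $A_1,\ldots,A_k$ be subsets of $E$.  If, for some basis $\mathbf{b}$
  of $\rho$,
  \begin{equation}\label{eq:total}
    \sum_{j=1}^k\bigl(\rho(A_j)-|\mathbf{b}|_{A_j}\bigr)<c,
  \end{equation}
  then $\{A_1,\ldots,A_k\}$ is tight.
\end{lemma}

\begin{proof}
  As long as the list has two incomparable sets $A$ and $B$, replace
  them by $A\cup B$ and $A\cap B$.  Each step increases the sum of the
  squares of the sizes of the sets, so the process ends, and it ends
  with a chain $D_1\subseteq\cdots\subseteq D_k$.  A step does not
  change the number of sets in the list that contain any given element,
  so it lowers the left side of Inequality (\ref{eq:total}) by exactly
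  $\delta_\rho(A,B)$.  That side is never negative, since $\mathbf{b}$
  is a basis.  Thus, each defect that we meet is less than $c$, and so
  is $0$.  Therefore $\sum_j\rho(D_j)=\sum_j\rho(A_j)$.

  In $M_\rho$, extend a basis of $X_{D_1}$ successively to bases of
  $X_{D_2},\ldots,X_{D_k},E'$.  By (N2) and (N3), the type vector
  $\mathbf{w}$ of the result is a basis of $\rho$ for which each $D_j$
  is tight.  Now
  $$\sum_j|\mathbf{w}|_{A_j}=\sum_j|\mathbf{w}|_{D_j}
  =\sum_j\rho(D_j)=\sum_j\rho(A_j).$$
  Since $|\mathbf{w}|_{A_j}\leq\rho(A_j)$ for each $j$, each $A_j$ is
  tight for $\mathbf{w}$.
\end{proof}

We next show that the constraints in (N1) that come from a tight family
define a transversal matroid.  Let the members of $\mathcal{A}$ be
tight for a basis $\mathbf{w}$.  Take pairwise disjoint sets $R_i$, for
$i\in E$, with $|R_i|=w_i$, and put $R_A=\bigcup_{i\in A}R_i$.  Thus,
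$|R_A|=\rho(A)$ for all $A\in\mathcal{L}(\mathcal{A})$.  For $i\in E$,
let $L(i)$ be the least member of $\mathcal{L}(\mathcal{A})$ that
contains $i$.  Let $G(\mathcal{A},\mathbf{w})$ be the bipartite graph
with vertex classes $E'$ and $R_E$ in which the set of neighbors of
each $x\in X_i$ is $R_{L(i)}$.

\begin{lemma}\label{lem:hall}
  Let the members of $\mathcal{A}$ be tight for a basis $\mathbf{w}$ of
  $\rho$.  A subset $I$ of $E'$ can be matched into $R_E$ in
  $G(\mathcal{A},\mathbf{w})$ if and only if $|I\cap X_A|\leq\rho(A)$
  for all $A\in\mathcal{L}(\mathcal{A})$.
\end{lemma}

\begin{proof}
  If $A\in\mathcal{L}(\mathcal{A})$, then $L(i)\subseteq A$ for all
  $i\in A$, so all neighbors of $X_A$ are in $R_A$.  Thus, the
  inequalities are necessary.  Now assume that they hold, and take
  $J\subseteq I$.  Let $A$ be the union of the sets $L(i)$ for which
  $J\cap X_i\ne\emptyset$.  Then $A\in\mathcal{L}(\mathcal{A})$, the set
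  of neighbors of $J$ is $R_A$, and
  $|J|\leq|I\cap X_A|\leq\rho(A)=|R_A|$.  By Hall's theorem, $I$ can be
  matched.
\end{proof}

From here through the proof of Theorem \ref{thm:spaced}, let $\rho$,
$N$, $r$, $r^*$, and $q$ be as in that theorem.  Matroids of rank $0$
or corank $0$ are transversal, so we assume that $q\geq1$.  As with any
minor, we can write $N=(M_\rho/C)|S$, where $C$ and $S$ are disjoint,
$C$ is independent, and $C\cup S$ spans $M_\rho$.  Thus,
$|C|+r=\rho(E)$.  We say that a subset $A$ of $E$ \emph{rejects} an
$r$-element subset $B$ of $S$ if
$$|(B\cup C)\cap X_A|>\rho(A).$$
By (N1), the bases of $N$ are the $r$-element subsets of $S$ that no
set rejects.

Fix a basis $B_0$ of $N$.  Let $\mathbf{b}$ be the type vector of
$B_0\cup C$, which is a basis of $\rho$, and set
$s(A)=\rho(A)-|\mathbf{b}|_A$.  If $A$ rejects $B$, then
$$s(A)<|B\cap X_A|-|B_0\cap X_A|\leq|B-B_0|\leq q.$$
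Thus,
\begin{equation}\label{eq:slack}
  s(A)\leq q-1\quad\text{whenever $A$ rejects some set.}
\end{equation}

For a family $\mathcal{A}$ of subsets of $E$, let
$\mathcal{B}(\mathcal{A})$ be the set of $r$-element subsets of $S$
that no member of $\mathcal{L}(\mathcal{A})$ rejects.  It contains all
bases of $N$, and it can only shrink as $\mathcal{A}$ grows.

\begin{cor}\label{cor:gammoid}
  If $\mathcal{A}$ is tight, then $\mathcal{B}(\mathcal{A})$ is the set
  of bases of a gammoid on $S$.
\end{cor}

\begin{proof}
  Let $T$ be the transversal matroid on $E'$ that
  $G(\mathcal{A},\mathbf{w})$ defines, where $\mathbf{w}$ is a basis for
  which the members of $\mathcal{A}$ are tight.  By Lemma
  \ref{lem:hall}, the set $B_0\cup C$ is independent in $T$, and it is a
  basis since it has $|R_E|$ elements.  Thus, the bases of $(T/C)|S$ are
  the $r$-element subsets $B$ of $S$ for which $B\cup C$ is independent
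  in $T$.  By the same lemma, these are the members of
  $\mathcal{B}(\mathcal{A})$.
\end{proof}

We will approach $N$ through these gammoids by adding one rejecting set
at a time.  Although $N$ may have exponentially many nonbases, the next
lemma shows that few steps are needed.  Its role is like that of the
cut-covering lemma of Kratsch and Wahlstr\"om \cite{KW} in bounding the
size of a directed graph that represents a gammoid (see
\cite{albrecht}).  The proof is different; it rests on the standard
representation of transversal matroids by generic matrices.

\begin{lemma}\label{lem:chain}
  Let
  $\mathcal{A}_0\subseteq\mathcal{A}_1\subseteq\cdots\subseteq
  \mathcal{A}_k$ be families of subsets of $E$ with $\mathcal{A}_k$
  tight.  If
  $\mathcal{B}(\mathcal{A}_0)\supsetneq\mathcal{B}(\mathcal{A}_1)
  \supsetneq\cdots\supsetneq\mathcal{B}(\mathcal{A}_k)$, then
  $k\leq r\,r^*$.
\end{lemma}

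\begin{proof}
  Fix one basis $\mathbf{w}$ for which all members of $\mathcal{A}_k$
  are tight.  For $0\leq j\leq k$, let $W_j$ be the vector space of
  complex matrices, with rows indexed by $R_E$ and columns by $C\cup S$,
  whose nonzero entries occur only in positions that are edges of
  $G(\mathcal{A}_j,\mathbf{w})$.  The sets $L(i)$ can only shrink as the
  family grows, so $W_0\supseteq W_1\supseteq\cdots\supseteq W_k$.

  Order the rows, and order the columns so that those in $C$ come
  first.  For $P\in W_0$, let $\pi(P)$ be the vector, indexed by the
  $r$-element subsets $B$ of $S$, whose entry at $B$ is the determinant
  of the square submatrix of $P$ on the columns $C\cup B$.  Let $\Gamma$
  be the set of vectors of maximal minors of complex $r\times|S|$
  matrices.  This is the affine cone over a Grassmannian, so it is an
  affine variety of dimension $r\,r^*+1$.

  We claim that $\pi(P)\in\Gamma$.  Since $P$ has $|C|+r$ rows, row
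  operations of determinant $1$ bring it to the form
  $$\begin{pmatrix}P_1&*\\0&P_2\end{pmatrix},$$
  where $P_1$ is a $|C|\times|C|$ matrix and $P_2$ is an $r\times|S|$
  matrix.  Then $\pi(P)$ is $\det P_1$ times the vector of maximal
  minors of $P_2$, which proves the claim.

  Let $V_j$ be the Zariski closure of $\pi(W_j)$.  Each $V_j$ is
  irreducible, since $W_j$ is irreducible and $\pi$ is a polynomial map.
  Also, $\Gamma\supseteq V_0\supseteq\cdots\supseteq V_k$.  As a
  polynomial on $W_j$, the coordinate of $\pi$ at $B$ is a signed sum of
  distinct monomials, one for each matching of $C\cup B$ onto $R_E$ in
  $G(\mathcal{A}_j,\mathbf{w})$.  By Lemma \ref{lem:hall}, it follows
  that this coordinate vanishes on all of $V_j$ if and only if
  $B\not\in\mathcal{B}(\mathcal{A}_j)$.  Thus, the varieties $V_j$ are
  distinct, and so their dimensions strictly decrease.  Finally, $V_k$
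  contains $\pi(0)=0$ as well as a point whose coordinate at $B_0$ is
  nonzero, so $\dim V_k\geq1$.  Therefore
  $k+1\leq\dim V_0\leq r\,r^*+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spaced}]
  By Corollary \ref{cor:gammoid}, it suffices to find a tight family
  $\mathcal{A}$ for which $\mathcal{B}(\mathcal{A})$ is the set of bases
  of $N$.

  First assume that $c\geq q\,r\,r^*$.  Start with
  $\mathcal{A}_0=\emptyset$.  If $\mathcal{B}(\mathcal{A}_j)$ contains a
  set $B$ that is not a basis of $N$, then choose a set $A_{j+1}$ that
  rejects $B$, and let
  $\mathcal{A}_{j+1}=\mathcal{A}_j\cup\{A_{j+1}\}$; otherwise, stop.  At
  each step,
  $\mathcal{B}(\mathcal{A}_{j+1})\subsetneq\mathcal{B}(\mathcal{A}_j)$.
  If $\mathcal{A}_j$ is defined and $j\leq r\,r^*+1$, then Inequality
  (\ref{eq:slack}) and the inequality $q\leq r\,r^*$ give
  $$s(A_1)+\cdots+s(A_j)\leq(r\,r^*+1)(q-1)<q\,r\,r^*\leq c,$$
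  so $\mathcal{A}_j$ is tight by Lemma \ref{lem:uncross}.  Lemma
  \ref{lem:chain} now shows that the process cannot reach
  $j=r\,r^*+1$.  Thus, it stops at some $j\leq r\,r^*$, and
  $\mathcal{A}_j$ is the family that we need.

  Now assume that $c\geq q\,|E|$, and let
  $\mathcal{A}=\{A\subseteq E\,:\,s(A)\leq q-1\}$.  By Inequality
  (\ref{eq:slack}), the set of bases of $N$ is
  $\mathcal{B}(\mathcal{A})$, so we must show that $\mathcal{A}$ is
  tight.  Since $E\in\mathcal{A}$, we can choose
  $A_1,\ldots,A_k\in\mathcal{A}$, with $k\leq|E|-1$, so that the
  characteristic vectors of $E,A_1,\ldots,A_k$ span those of all members
  of $\mathcal{A}$.  Any $|E|$ or fewer members of $\mathcal{A}$ form a
  tight family by Lemma \ref{lem:uncross}, since $|E|(q-1)<c$.  Thus,
  $A_1,\ldots,A_k$ are tight for some basis $\mathbf{w}$, and, given
  $A\in\mathcal{A}$, the sets $A_1,\ldots,A_k,A$ are tight for some
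  basis $\mathbf{w}'$.  The vectors $\mathbf{w}$ and $\mathbf{w}'$ have
  the same sums over each of $E,A_1,\ldots,A_k$, and hence over $A$.
  Therefore each $A\in\mathcal{A}$ is tight for $\mathbf{w}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  By Lemma \ref{lem:union}, both forms of statement (2) say that $N$ is
  in every class $\mathcal{D}_c$, and both forms of statement (3) say
  that $N\in\mathcal{D}_c$ for some $c\geq n^3/8$.  Statement (1)
  implies statement (2) by Lemma \ref{lem:gammoidsin}, and statement (2)
  clearly implies statement (3).  If $r+r^*=n$, then
  $\min(r,r^*)\,r\,r^*\leq n^3/8$, so statement (3) implies statement
  (1) by Theorem \ref{thm:spaced}.
\end{proof}

\section{The natural matroids of multiples of
  \texorpdfstring{$M(K_4)$}{M(K4)}}\label{sec:K4}

By Theorem \ref{thm:main}, the intersection of any infinite collection
of the classes $\mathcal{D}_c$ is the class of gammoids.  We now
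determine the containments among these classes.

Label the six elements of $M(K_4)$ by the pairs $ij$ of distinct
elements of $[4]$, in such a way that its four $3$-point lines are the
sets $\{ij\,:\,j\ne i\}$, for $i\in[4]$.  Let $\kappa$ be the rank
function of $M(K_4)$, and let $N_c=M_{c\kappa}$.  The ground set $S$ of
$N_c$ is the union of six sets $S_{ij}$ of size $c$, and $N_c$ has rank
$3c$.  Put $Z_i=\bigcup_{j\ne i}S_{ij}$.  By (N1), the restriction
$N_c|Z_i$ is $U_{2c,3c}$.  Also, $N_1=M(K_4)$.

\begin{thm}\label{thm:K4}
  If $N_c$ is a minor of the natural matroid of an integer polymatroid
  $\rho$, then some defect of $\rho$ is equal to $c$.
\end{thm}

\begin{proof}
  Write $N_c=(M_\rho/C)|S$ with $C$ independent, and set
  $\sigma(A)=\rho(A)-|C\cap X_A|$ for $A\subseteq E$.  The function
  $\sigma$ is nonnegative and submodular, and it has the same defects as
  $\rho$.  By Equation (\ref{eq:rank}), for $Y\subseteq S$,
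  \begin{equation}\label{eq:minorrank}
    r_{N_c}(Y)=\min\{\sigma(A)+|Y-X_A|\,:\,A\subseteq E\}.
  \end{equation}
  We say that $A$ \emph{covers} $Y$ if $Y\subseteq X_A$.  In that case,
  $\sigma(A)\geq r_{N_c}(Y)$.

  For $i\in[4]$, let $A_i$ attain the minimum in Equation
  (\ref{eq:minorrank}) for $Y=Z_i$.  Then
  $$r_{N_c}(Z_i)\geq r_{N_c}(Z_i\cap X_{A_i})+|Z_i-X_{A_i}|,$$
  so each element of $Z_i-X_{A_i}$ is a coloop of $N_c|Z_i$.  There are
  no such coloops, so $A_i$ covers $Z_i$ and $\sigma(A_i)=2c$.  For
  $i\ne j$, the set $A_i\cup A_j$ covers $Z_i\cup Z_j$, which has rank
  $3c$, and $A_i\cap A_j$ covers $S_{ij}$, which has rank $c$.
  Submodularity then forces
  $$\sigma(A_i\cup A_j)=3c\qquad\text{and}\qquad\sigma(A_i\cap A_j)=c.$$
  For $j\in\{2,3,4\}$, let $P_j=A_1\cap A_j$.  If $j\ne k$, then
  $P_j\cup P_k$ covers $S_{1j}\cup S_{1k}$, which has rank $2c$, so, in
  the same way,
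  $$\sigma(P_j\cup P_k)=2c\qquad\text{and}\qquad\sigma(P_j\cap P_k)=0.$$

  Let $U=A_2\cup A_3\cup A_4$.  The intersection of $A_2\cup A_3$ and
  $A_2\cup A_4$ covers $Z_2\cup S_{34}$, which has rank $3c$, so
  $\sigma(U)\leq3c+3c-3c=3c$.  Since $\sigma(A_1\cup U)\geq3c$, we get
  $\sigma(A_1\cap U)\leq2c+3c-3c=2c$.  Equality holds since $A_1\cap U$
  covers $Z_1$.

  Now consider the pair $P_2\cup P_3$ and $P_4$.  Their union is
  $A_1\cap U$.  Their intersection is
  $(P_2\cap P_4)\cup(P_3\cap P_4)$, on which $\sigma$ is $0$ by
  submodularity and nonnegativity.  Thus, the defect of this pair is
  $2c+c-2c-0=c$.
\end{proof}

\begin{cor}\label{cor:divides}
  For positive integers $c$ and $d$, the following statements are
  equivalent:
  \begin{enumerate}
  \item $d$ divides $c$,
  \item $\mathcal{D}_c\subseteq\mathcal{D}_d$,
  \item $N_c\in\mathcal{D}_d$.
  \end{enumerate}
  In particular, a union of two or more copies of a matroid never has
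  $M(K_4)$ as a minor.
\end{cor}

\begin{proof}
  If $d$ divides $c$, then $c\rho=d\bigl((c/d)\rho\bigr)$, which gives
  statement (2).  Statement (2) implies statement (3) since
  $N_c\in\mathcal{D}_c$.  All defects of $d\rho$ are multiples of $d$,
  so statement (3) implies statement (1) by Theorem \ref{thm:K4}.  For
  the last assertion, take $c=1$ and apply Lemma \ref{lem:union}.
\end{proof}

\begin{example}\label{ex:sharp}
  The matroid $N_c$ is not in $\mathcal{D}_{c+1}$, so it is not a
  gammoid.  It is in $\mathcal{D}_c$ and has $6c$ elements, so $n^3/8$
  cannot be replaced by $n/6$ in Theorem \ref{thm:main}.  On the other
  hand, by Theorem \ref{thm:spaced}, each minor of $N_c$ whose rank or
  corank is at most $c/6$ is a gammoid.  Since $N_c$ has rank and corank
  $3c$, the linear dependence on $q$ in the condition $c\geq q\,|E|$
  cannot be improved.
\end{example}

\section{Excluded minors and rank inequalities}\label{sec:excluded}

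A \emph{homogeneous linear rank inequality} is given by a positive
integer $m$ and real numbers $a_A$, for $A\subseteq[m]$.  It
\emph{holds} for a matroid or polymatroid with rank function $r$ if
$$\sum_{A\subseteq[m]}a_A\,r\Bigl(\bigcup_{i\in A}Y_i\Bigr)\geq0$$
for all subsets $Y_1,\ldots,Y_m$ of the ground set.  The function that
maps $A$ to $r(\bigcup_{i\in A}Y_i)$ is a polymatroid on $[m]$, and the
real-valued polymatroids on $[m]$ form a rational polyhedral cone.
Thus, if the inequality fails for some polymatroid, then
$\sum_A a_A\,\rho(A)<0$ for some integer polymatroid $\rho$ on $[m]$.

Part (2) of the next result implies Theorem \ref{thm:ineq}.  It also
shows that the sizes of the excluded minors cannot have large gaps.

\begin{thm}\label{thm:excluded}
  Let $\mathcal{M}$ be a minor-closed class of matroids that contains
  all transversal matroids.
  \begin{enumerate}
  \item If each excluded minor for $\mathcal{M}$ has at most $n$
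    elements, then $\mathcal{D}_c\subseteq\mathcal{M}$ for all
    $c\geq n^3/8$.
  \item Assume that some homogeneous linear rank inequality holds for
    all matroids in $\mathcal{M}$ but not for all polymatroids.  Then
    there is a constant $K$ so that, for every positive integer $t$,
    some excluded minor for $\mathcal{M}$ has at most $Kt$ elements and
    has both rank and corank greater than $t$.
  \end{enumerate}
\end{thm}

\begin{proof}
  All gammoids are in $\mathcal{M}$, so no excluded minor for
  $\mathcal{M}$ is a gammoid.  Under the hypotheses of part (1), Theorem
  \ref{thm:main} shows that no excluded minor is in $\mathcal{D}_c$.
  Since $\mathcal{D}_c$ is minor-closed, part (1) follows.

  For part (2), let $\rho$ be an integer polymatroid on $[m]$ with
  $\sum_A a_A\,\rho(A)<0$, and let $K=m\sum_{i\in[m]}\rho(i)$.  Given
  $t$, set $c=mt$.  The matroid $M_{c\rho}$ has $Kt$ elements, and, by
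  (N2), the sets $X_1,\ldots,X_m$ violate the inequality.  Thus, some
  minor $N$ of $M_{c\rho}$ is an excluded minor for $\mathcal{M}$.  Let
  $q$ be the minimum of its rank and corank.  Since $N$ is not a
  gammoid, Theorem \ref{thm:spaced} gives $c<qm$, that is, $q>t$.
\end{proof}

Part (1) also applies to properties that are not rank inequalities.

\begin{example}\label{ex:bo}
  The matroid $M(K_4)$ is not base-orderable: it has disjoint bases $A$
  and $B$ for which the bipartite graph of symmetric exchanges has no
  perfect matching.  The corresponding sets $X_A$ and $X_B$ are bases of
  $N_c$.  By (N1), if $x\in X_a$ and $y\in X_b$ can be exchanged
  symmetrically between $X_A$ and $X_B$, then $a$ and $b$ can be
  exchanged symmetrically between $A$ and $B$.  Thus, if a subset $A'$
  of $A$ violates Hall's condition, then so does $X_{A'}$, and so no
  $N_c$ is base-orderable.  Therefore any minor-closed class of
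  base-orderable matroids that contains the transversal matroids has
  infinitely many excluded minors.  This also follows from the explicit
  constructions of Bonin and Savitsky \cite{BoninSavitsky}.
\end{example}

By Theorem \ref{thm:ineq}, excluding one matroid that is not a gammoid
imposes no homogeneous linear rank inequality beyond those of
polymatroids.  We do not know whether excluding a gammoid always
imposes one.

\section{Basis exchange in multiples of an integer
  polymatroid}\label{sec:exchange}

Gammoids are strongly base-orderable (see \cite{sch}).  Theorem
\ref{thm:spaced} carries this property over to nearby bases of any
union of many copies of a matroid, whatever its rank.

\begin{cor}\label{cor:sbo}
  Let $B_1$ and $B_2$ be bases of $M^{(c)}$ with $|B_1-B_2|^3\leq c$.
  There is a bijection $\phi:B_1-B_2\to B_2-B_1$ so that, for each
  $Y\subseteq B_1-B_2$, both $(B_1-Y)\cup\phi(Y)$ and
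  $(B_2-\phi(Y))\cup Y$ are bases of $M^{(c)}$.
\end{cor}

\begin{proof}
  Contract $B_1\cap B_2$ and delete all elements that are not in
  $B_1\cup B_2$.  The resulting minor has rank and corank $|B_1-B_2|$,
  so it is a gammoid by Lemma \ref{lem:union} and Theorem
  \ref{thm:spaced}.  Apply strong base-orderability to its bases
  $B_1-B_2$ and $B_2-B_1$.
\end{proof}

Let $\mathbf{e}_i$ be the unit vector for $i\in E$.  A \emph{symmetric
  exchange} replaces bases $\mathbf{u}$ and $\mathbf{v}$ of an integer
polymatroid by bases $\mathbf{u}-\mathbf{e}_i+\mathbf{e}_j$ and
$\mathbf{v}+\mathbf{e}_i-\mathbf{e}_j$, where $u_i>v_i$ and $u_j<v_j$.
Call two multisets of $k$ bases \emph{equivalent} if they are related
by a sequence of symmetric exchanges and their inverses.  Extending a
conjecture of White \cite{white} for matroids, Herzog and Hibi
\cite{HerzogHibi} conjectured that any two multisets of $k$ bases that
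have the same sum are equivalent.  Laso\'n and Micha{\l}ek
\cite[Theorem 2]{LasonMichalek} proved this for strongly base-orderable
matroids, and Larson \cite{larson} showed that it is false in general.
It holds for all polymatroids that are sufficiently spaced.  The first
step of the proof below is that of \cite[Lemma 5.4]{HerzogHibi}.

\begin{cor}\label{cor:HH}
  Let $\rho$ be a $c$-spaced integer polymatroid on $E$ with
  $c\geq|E|^2/2$.  Any two multisets of $k$ bases of $\rho$ that have
  the same sum are equivalent.
\end{cor}

\begin{proof}
  Assume that a multiset contains bases $\mathbf{u}$ and $\mathbf{v}$
  with $u_i\geq v_i+2$.  By \cite[Theorem 3.1]{BCF}, there is a
  symmetric exchange between them that uses $i$ and some $j$.  It lowers
  the sum of the squares of all entries by
  $2(u_i-v_i-1)+2(v_j-u_j-1)$, which is positive.  Thus, we may assume
  that, within each of the two multisets, any two bases differ by at
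  most $1$ in each entry.

  Let $\mathbf{z}$ be the common sum.  Each basis $\mathbf{u}$ in either
  multiset now satisfies
  \begin{equation}\label{eq:box}
    \lfloor z_i/k\rfloor\leq u_i\leq\lceil z_i/k\rceil
    \quad\text{for all } i\in E.
  \end{equation}
  Choose $C\subseteq E'$ with $|C\cap X_i|=\lfloor z_i/k\rfloor$ for all
  $i$, and let $S$ consist of one element of $X_i-C$ for each $i$ for
  which $k$ does not divide $z_i$.  By (N3), mapping $B$ to the type
  vector of $B\cup C$ is a bijection from the bases of
  $N=(M_\rho/C)|S$ onto the bases of $\rho$ that satisfy Inequality
  (\ref{eq:box}), and it preserves symmetric exchanges.  Since
  $|S|\leq|E|$, either the rank or the corank of $N$ is at most $|E|/2$,
  so $N$ is a gammoid by Theorem \ref{thm:spaced}.  Thus, $N$ is
  strongly base-orderable, and the result follows from the theorem of
  Laso\'n and Micha{\l}ek.
\end{proof}

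Unlike the bound in Corollary \ref{cor:sbo}, the bound in Corollary
\ref{cor:HH} depends on $|E|$.  Our methods do not settle the weaker
form of White's conjecture, in which two bases may be replaced by any
two bases that have the same sum.

\end{document}
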